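\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{\Omega}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\fF{{\mathfrak F}}
\def\eop{\hspace*{\fill}$\square$\medskip}

\title{The critical exponent in P\'olya's inequality\\ for the $L^p$ norm of the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an open set $\O\subset\R^m$, $m\ge2$, of finite measure, with torsion function $v_\O$ and first Dirichlet eigenvalue $\lambda_1(\O)$, we consider
$$F_p(\O)=\frac{\lambda_1(\O)\|v_\O\|_{L^p(\O)}}{|\O|^{1/p}}.$$
We prove that $F_p(\O)\le1$ for all such $\O$ if and only if $p\le3$. So the critical exponent $p_m$ of van den Berg and Kappeler, previously known to lie between $2$ and $8m$, equals $3$ in every dimension $m\ge 2$. We also show that the mean value of $e^{2\lambda_1(\O)v_\O}$ is less than $e^2$, and that the exponent $2$ is critical in the same sense. On Riemannian manifolds we characterise the limit distributions of torsion functions, and obtain the best constants for all $L^p$ norms, for exponential moments, and for the measure of the level sets.

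\vskip 0.5truecm
\noindent
{\it AMS} 2020 {\it subject classifications.} 35P15, 35J25, 49Q10, 58J50, 35B27.\\
{\it Key words and phrases.} Torsion function, first Dirichlet eigenvalue, P\'olya's inequality, perforated set.
\end{abstract}

\section{Introduction}\label{sec1}

The torsion function $v_\O$ of a non-empty open set $\O\subset\R^m$ of finite measure $|\O|$ is the weak solution of
\begin{equation*}
-\Delta v=1,\qquad v\in H_0^1(\O).
\end{equation*}
It is non-negative, and its integral is the torsional rigidity of $\O$. Its value at $x$ is the mean exit time from $\O$ of Brownian motion with generator $\Delta$ started at $x$. We are interested in the size of $v_\O$ relative to the reciprocal of
\begin{equation}\label{e1}
\lambda_1(\O)=\inf_{\eta\in H_0^1(\O)\setminus\{0\}}\frac{\int_\O|D\eta|^2}{\int_\O\eta^2}.
\end{equation}
Accordingly we put $u_\O=\lambda_1(\O)v_\O$, and for $1\le p<\infty$ we define the scale invariant quantities
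\begin{equation*}
F_p(\O)=\bigg(\frac1{|\O|}\int_\O u_\O^p\bigg)^{1/p},\qquad
\fF_{p,m}=\sup\{F_p(\O):\O\ \textup{open in}\ \R^m,\ 0<|\O|<\infty\}.
\end{equation*}
Both are non-decreasing in $p$ by H\"older's inequality.

P\'olya's inequality \cite{PSZ} is the statement $F_1(\O)\le1$. Van den Berg, Ferone, Nitsch and Trombetti \cite{BFNT} proved, by means of periodically perforated cubes, that
\begin{equation}\label{e2}
\fF_{1,m}=1,\qquad m=2,3,\dots.
\end{equation}
The constant is smaller for planar sets which are simply connected \cite{BB} or convex \cite{De}. At the other end of the scale, $\|u_\O\|_{L^\infty(\O)}$ is at least $1$, and its supremum over $\O$ is finite and asymptotic to $m/8$ for large $m$. See \cite{BC} and \cite{Vo}.

Van den Berg and Kappeler \cite{BK} introduced the exponent at which P\'olya's inequality ceases to hold,
\begin{equation*}
p_m=\inf\{p\ge1:\fF_{p,m}>1\}.
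\end{equation*}
They showed in \cite[Theorem 3]{BK} that for $m\ge2$ and $n=1,2,\dots$,
\begin{equation}\label{e3}
2\le p_m\le8m,\qquad \fF_{n,m}^n\le\frac{n\cdot n!}{4^{n-1}}.
\end{equation}
In particular $\fF_{3,m}\le1.04004\ldots$. The value of $p_m$ was left open, as was the value of $\fF_{p,m}$ for every $p>2$. We are not aware of any later improvement of \eqref{e3}. The first two theorems below determine $p_m$.

Our upper bounds do not depend on the geometry of the ambient space. We call $\O$ \emph{admissible} if it is a non-empty open subset of a Riemannian manifold, its volume $|\O|$ is finite, and the infimum in \eqref{e1} is positive. Then $v_\O$, $u_\O$ and $F_p(\O)$ are defined as above. Every non-empty open set of finite measure in $\R^m$ is admissible.

\begin{theorem}\label{the1}
If $\O$ is admissible, then
\begin{equation}\label{e4}
\int_\O u_\O^3+\int_\O|u_\O-1|^3\le|\O|,
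\end{equation}
and
\begin{equation}\label{e5}
\int_\O e^{2u_\O}<e^2|\O|.
\end{equation}
\end{theorem}

\begin{theorem}\label{the2}
Let $m\ge2$. Let $\Psi:[0,\infty)\to\R$ be continuous, non-decreasing, and of class $C^2$ near $1$. If $\Psi''(1)>2\Psi'(1)$, then there is an open, bounded, connected set $\O\subset\R^m$ with
\begin{equation*}
\frac1{|\O|}\int_\O\Psi(u_\O)>\Psi(1).
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor1}
Let $m\ge2$.
\begin{itemize}
\item[\textup{(i)}] $\fF_{p,m}=1$ for $1\le p\le3$, and $\fF_{p,m}>1$ for $p>3$. In particular $p_m=3$.
\item[\textup{(ii)}] For $1\le p\le3$ the supremum $\fF_{p,m}$ is not attained, and every maximising sequence $(\O_n)$ satisfies $|\O_n|^{-1}\int_{\O_n}|u_{\O_n}-1|^3\to0$.
\item[\textup{(iii)}] Let $\alpha>0$. The supremum of $|\O|^{-1}\int_\O e^{\alpha u_\O}$ over the open sets of finite measure in $\R^m$ equals $e^\alpha$ if and only if $\alpha\le2$.
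\end{itemize}
\end{corollary}

To deduce the corollary, note that $\Psi''(1)>2\Psi'(1)$ reads $p>3$ for $\Psi(s)=s^p$, and $\alpha>2$ for $\Psi(s)=e^{\alpha s}$. In the complementary ranges the upper bounds follow from Theorem \ref{the1}, and the lower bounds from \eqref{e2}, in both cases by Jensen's inequality. Part (ii) follows from \eqref{e4} and $F_p\le F_3$, since $u_\O$ is not constant.

Theorem \ref{the1} will be derived from a one-dimensional Hardy inequality. On manifolds this inequality turns out to be the only constraint on the torsion function's distribution. By the \emph{distribution} of a function on $\O$ we mean the image, under that function, of the normalised volume measure of $\O$. Let $\cT$ be the set of Lipschitz functions $f:[0,\infty)\to\R$ which vanish at $0$ and are constant outside a bounded set. Let $\cH$ be the set of Borel probability measures $\nu$ on $[0,\infty)$ such that
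\begin{equation}\label{e6}
\int f^2\,d\nu\le\int_0^\infty f'(s)^2\,\nu((s,\infty))\,ds\qquad\textup{for all } f\in\cT.
\end{equation}

\begin{theorem}\label{the3}
Let $m\ge2$. A probability measure $\nu$ on $[0,\infty)$ belongs to $\cH$ if and only if there are admissible sets $\O_n$ in $m$-dimensional manifolds, with $\lambda_1(\O_n)\ge1$, such that the distributions of $v_{\O_n}$ converge weakly to $\nu$.
\end{theorem}

This allows us to find the best constants beyond the critical exponents. For $p>3$ put $q=(p-1)/2$. The planar system
\begin{equation}\label{e7}
\dot s=z,\qquad\dot z=(1-z^2)\Big(1+z-\frac qs\Big)
\end{equation}
has a saddle point at $(q,0)$. We show in Lemma \ref{lem5} that the branch of its stable manifold in $\{z>0\}$ is the graph of a function $z(s)$, $0<s<q$, and that the equation $s(1+z(s))=1$ has exactly one root $a_p$, which lies in $(\frac12,1)$. We define
\begin{equation}\label{e8}
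K_p=a_p^p\bigg(1+\frac{p(1-a_p)}{2a_p-1}\bigg).
\end{equation}

\begin{theorem}\label{the4}
Let $\O$ be admissible.
\begin{itemize}
\item[\textup{(i)}] If $t>1$, then
\begin{equation}\label{e9}
|\{x\in\O:u_\O(x)\ge t\}|\le e^{-4(t-1)}|\O|.
\end{equation}
\item[\textup{(ii)}] If $2<\alpha<4$, then
\begin{equation}\label{e10}
\int_\O e^{\alpha u_\O}\le\frac{e^2\alpha}{4-\alpha}|\O|.
\end{equation}
\item[\textup{(iii)}] If $p>3$, then $F_p(\O)^p\le K_p$.
\end{itemize}
For every $m\ge2$, and for each value of $t$, $\alpha$ and $p$, these constants are best possible among admissible sets in $m$-dimensional manifolds.
\end{theorem}

We do not determine the Euclidean supremum $\fF_{p,m}$ for $p>3$. Near the critical exponent, however, we obtain $\fF_{p,m}^p-1$ to within one per cent.

\begin{theorem}\label{the5}
As $p\downarrow3$ we have, uniformly in $m\ge2$,
\begin{equation*}
1+\frac{49}{640}(p-3)^3-O\big((p-3)^4\big)\le\fF_{p,m}^p\le K_p=1+\frac{\sqrt5-1}{16}(p-3)^3+O\big((p-3)^4\big).
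\end{equation*}
\end{theorem}

The two coefficients are $0.07656\ldots$ and $0.07725\ldots$.

The following heuristic calculation explains the exponent $3$. Suppose that $v_\O=1+h$, where $h$ is small, oscillates rapidly, and has mean $0$ and mean square $\epsilon$. Then $v_\O$ is nearly a first eigenfunction, so that $\lambda_1(\O)\approx\int v_\O/\int v_\O^2\approx1-\epsilon$. The $L^p$ mean of $v_\O$ is about $1+(p-1)\epsilon/2$, and so $F_p(\O)\approx1+(p-3)\epsilon/2$. To prove Theorem \ref{the2} we produce such an oscillation with parallel rows of very small holes. The effect of many small holes is a classical subject \cite{CM}, and they were used in \cite{BFNT}, \cite{B} and \cite{HLP} to make the torsion function nearly constant. Here we need the second order deviation from a constant. We obtain it by taking the holes to be sublevel sets of an explicit Fourier series.

For the upper bounds we insert functions of $v_\O$ into \eqref{e1}. Trial functions with prescribed level sets go back to \cite{PSZ}, and a related reduction to one dimension appears in the work of Kohler-Jobin \cite{KJ}. Powers of $v_\O$ were used in \cite{BK} to obtain the moment bounds in \eqref{e3}. Those bounds already give an estimate of the form \eqref{e10}, with a constant of order $(4-\alpha)^{-2}$. The sharp results require trial functions which are linear up to a certain level, and which change their form there.

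Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems \ref{the1}, \ref{the2} and \ref{the3}. Theorems \ref{the4} and \ref{the5} are proved in Section \ref{sec5}, which ends with an extension of the upper bounds to symmetric Markov semigroups.

\section{Proof of Theorem \ref{the1}}\label{sec2}

For a locally Lipschitz function $f$ on $[0,\infty)$ with $f(0)=0$ we write
\begin{equation*}
H_f(s)=\int_0^sf'(r)^2\,dr,\qquad Y_f=f^2-H_f.
\end{equation*}
Thus $Y_f'=2ff'-f'^2$. If $f\in\cT$, then $Y_f$ is bounded and continuous, and by Fubini's theorem the inequality in \eqref{e6} is equivalent to
\begin{equation}\label{a1}
\int Y_f\,d\nu\le0.
\end{equation}

\begin{lemma}\label{lem1}
\begin{itemize}
\item[\textup{(i)}] Let $\O$ be admissible, and let $0<\ell\le\lambda_1(\O)$. Then the distribution of $\ell v_\O$ belongs to $\cH$.
\item[\textup{(ii)}] If $\nu\in\cH$, then \eqref{a1} holds for every locally Lipschitz $f$ with $f(0)=0$ for which $Y_f$ is bounded from below.
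\end{itemize}
\end{lemma}

{\it Proof.}
(i) By approximating $f'$ in $L^2$ we may assume that $f\in\cT$ is of class $C^1$. Put $u=\ell v_\O$. Then $f(u)$ and $H_f(u)$ belong to $H_0^1(\O)$. By \eqref{e1} and the equation $-\Delta u=\ell$,
\begin{equation*}
\ell\int_\O f(u)^2\le\int_\O f'(u)^2|Du|^2=\int_\O Du\cdot D\big(H_f(u)\big)=\ell\int_\O H_f(u).
\end{equation*}
This is \eqref{a1}.

(ii) The function $f_n(s)=f(\min\{s,n\})$ belongs to $\cT$, and
\begin{equation}\label{a2}
Y_{f_n}(s)=Y_f(\min\{s,n\}).
\end{equation}
We apply \eqref{a1} to $f_n$, and let $n\to\infty$ using Fatou's lemma.
\eop

We now take
\begin{equation*}
f(s)=\begin{cases}s,&0\le s\le1,\\ e^{s-1},&s\ge1.\end{cases}
\end{equation*}
Writing $r=s-1$, we find that
\begin{equation*}
Y_f(s)=\begin{cases}r+r^2,&r\le0,\\ \frac12(e^{2r}-1),&r\ge0.\end{cases}
\end{equation*}
This function is bounded from below, and Lemma \ref{lem1} gives that
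\begin{equation}\label{a3}
\int_\O Y_f(u_\O)\le0.
\end{equation}
For $r\ge0$ we have that $e^{2r}-1\ge2r+2r^2+\frac43r^3$. Hence for all $s\ge0$,
\begin{equation*}
s^3+|s-1|^3-1=3r+3r^2+2\max\{r,0\}^3\le3Y_f(s),
\end{equation*}
and \eqref{e4} follows from \eqref{a3}.

For $r<0$ we have that $e^{2r}-1<2r+2r^2$. Hence $e^{2(s-1)}-1\le2Y_f(s)$ for all $s\ge0$, with strict inequality for $s<1$. The set $\{u_\O<1\}$ has positive measure. Otherwise \eqref{a3} would force $u_\O=1$ almost everywhere, contrary to $-\Delta u_\O=\lambda_1(\O)>0$. So \eqref{e5} follows from \eqref{a3} too.
\eop

\section{Proof of Theorem \ref{the2}}\label{sec3}

In Section \ref{sec3.1} we construct sets perforated along parallel rows at distance $2\sqrt b$ from each other, and let the spacing within the rows tend to $0$. In Section \ref{sec3.2} we expand the resulting lower bound for small $b$.

\subsection{Rows of small holes}\label{sec3.1}

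For $0<b<1$ let $\ell_b$ be the root in $(0,1)$ of
\begin{equation}\label{b1}
\frac1\ell-1=2\sum_{j=1}^\infty\frac{\ell b^2}{\pi^2j^2(\pi^2j^2-\ell b)}.
\end{equation}
There is exactly one such root, since on $(0,1]$ the left-hand side decreases from $\infty$ to $0$, while the right-hand side is positive and increasing. We put
\begin{equation*}
X(\xi)=\frac16-\frac{\xi^2}2,\qquad0\le\xi\le1.
\end{equation*}

\begin{lemma}\label{lem2}
Let $m\ge2$ and $0<b<1$, and let $\Psi:[0,\infty)\to\R$ be continuous and non-decreasing. Then
\begin{equation}\label{b2}
\sup_\O\frac1{|\O|}\int_\O\Psi(u_\O)\ge\int_0^1\Psi\big(\ell_b(1+bX(\xi))\big)\,d\xi,
\end{equation}
where the supremum is over the open, bounded, connected sets in $\R^m$.
\end{lemma}

{\it Proof.}
If $\O'$ is a component of $\O$, then $v_{\O'}=v_\O$ on $\O'$ and $\lambda_1(\O')\ge\lambda_1(\O)$. So for at least one component the mean of $\Psi(u_{\O'})$ is not less than the mean of $\Psi(u_\O)$ over $\O$. We may therefore disregard connectedness. By subtracting a constant we may assume that $\Psi(0)=0$. Replacing $\Psi(s)$ by $\Psi(\min\{s,2\})$ does not increase the left-hand side of \eqref{b2}, and leaves the right-hand side unchanged. So we may also assume that $\Psi$ is bounded and uniformly continuous.

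Fix $\ell\in(0,\ell_b)$. For an integer $N\ge2$ we consider the planar lattice $\Lambda$ and its dual $\Lambda^*$ given by
\begin{equation*}
\Lambda=2\sqrt b\,\Z\times\frac{2\pi}N\Z,\qquad\Lambda^*=\frac\pi{\sqrt b}\Z\times N\Z.
\end{equation*}
We define real, $\Lambda$-periodic functions in $L^2_{\rm loc}(\R^2)$ by
\begin{equation*}
w(x)=1-\sum_{k\in\Lambda^*\setminus\{0\}}\frac{e^{ik\cdot x}}{|k|^2},\qquad
\psi(x)=\frac1\ell-\sum_{k\in\Lambda^*\setminus\{0\}}\frac{e^{ik\cdot x}}{|k|^2-\ell}.
\end{equation*}
If $A$ is the area of a period cell, then by Poisson's summation formula
\begin{equation}\label{b3}
-\Delta w=1-A\sum_{y\in\Lambda}\delta_y,\qquad-\Delta\psi-\ell\psi=-A\sum_{y\in\Lambda}\delta_y.
\end{equation}
So $w$ and $\psi$ are smooth on $\R^2\setminus\Lambda$, and $w(x)-\frac A{2\pi}\log|x-y|$ is smooth near $y\in\Lambda$. In particular $w_+=\max\{w,0\}$ vanishes in a neighbourhood of $\Lambda$, and is bounded and Lipschitz on $\R^2$. Let
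\begin{equation*}
U=\{x\in\R^2\setminus\Lambda:w(x)>0\},\qquad Q_L=(0,L)^m,\qquad\O_L=Q_L\cap(U\times\R^{m-2}).
\end{equation*}
Since $w$ has mean $1$, the open set $\O_L$ is non-empty for large $L$. We regard $w$ and $\psi$ as functions on $\R^m$ which depend on the first two variables only.

We first bound the eigenvalue. The Fourier series of $\psi-w$ converges absolutely, and
\begin{equation}\label{b4}
\psi-w\ge\frac1\ell-1-\sum_{k\in\Lambda^*\setminus\{0\}}\frac\ell{|k|^2(|k|^2-\ell)}.
\end{equation}
The terms with $k_2=0$ add up to the right-hand side of \eqref{b1}, which is strictly less than $\ell^{-1}-1$ because $\ell<\ell_b$. The sum of the remaining terms tends to $0$ as $N\to\infty$, by dominated convergence. From now on $N$ is so large that the right-hand side of \eqref{b4} is positive. Then $\psi>0$ on $\O_L$. By \eqref{b3} and Jacobi's factorisation, we have for $\eta\in C_c^\infty(\O_L)$ that
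\begin{equation*}
\int_{\O_L}\big(|D\eta|^2-\ell\eta^2\big)=\int_{\O_L}\psi^2|D(\eta/\psi)|^2\ge0.
\end{equation*}
Hence
\begin{equation}\label{b5}
\lambda_1(\O_L)\ge\ell.
\end{equation}

Next we compare $v=v_{\O_L}$, extended by $0$, with $w_+$. For $x\in Q_L$ let $\chi(x)=\min\{1,\textup{dist}(x,\partial Q_L)\}$. The Lipschitz function $\chi w_+$ vanishes on $\partial\O_L$, so that $\eta=v-\chi w_+\in H_0^1(\O_L)$. The function $v-w=\eta-(1-\chi)w$ is harmonic in $\O_L$ and lies in $H^1(\O_L)$. So its gradient is orthogonal to $D\eta$, and for fixed $N$,
\begin{equation*}
\int_{\O_L}|D\eta|^2\le\int_{\O_L}\big|D\big((1-\chi)w\big)\big|^2=O(L^{m-1}),\qquad L\to\infty.
\end{equation*}
Together with \eqref{b5} this gives that
\begin{equation}\label{b6}
\int_{Q_L}(v-w_+)^2=O(L^{m-1}).
\end{equation}
Denote the mean over a period cell by $\langle\cdot\rangle$. We use \eqref{b5}, $\Psi(0)=0$ and $|\O_L|\le L^m$, and then \eqref{b6} and the boundedness and uniform continuity of $\Psi$, to obtain that
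\begin{equation}\label{b7}
\liminf_{L\to\infty}\frac1{|\O_L|}\int_{\O_L}\Psi(u_{\O_L})\ge\lim_{L\to\infty}\frac1{L^m}\int_{Q_L}\Psi(\ell v)=\langle\Psi(\ell w_+)\rangle.
\end{equation}

It remains to let $N\to\infty$. The terms of $w$ with $k_2=0$ add up to
\begin{equation*}
w_0(x)=1-\frac{2b}{\pi^2}\sum_{j=1}^\infty\frac{\cos(\pi jx_1/\sqrt b)}{j^2}=1+\frac b6-\frac{(x_1-\sqrt b)^2}2,\qquad0\le x_1\le2\sqrt b.
\end{equation*}
This function is positive, and it has the same distribution on a period cell as $1+bX$ has on $[0,1]$. By Parseval's identity,
\begin{equation*}
\langle(w_+-w_0)^2\rangle\le\langle(w-w_0)^2\rangle=\sum_{k\in\Lambda^*,\,k_2\ne0}|k|^{-4}\to0,\qquad N\to\infty.
\end{equation*}
So the right-hand side of \eqref{b7} tends to $\int_0^1\Psi(\ell(1+bX))\,d\xi$. Letting $\ell\uparrow\ell_b$ proves \eqref{b2}.
\eop

\subsection{Proof of Theorem \ref{the2}}\label{sec3.2}

Since $\sum j^{-4}=\pi^4/90$ and $\sum j^{-6}=\pi^6/945$, the right-hand side of \eqref{b1} equals $\ell b^2/45+2\ell^2b^3/945+O(b^4)$, uniformly for $\ell\in(0,1)$. Hence
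\begin{equation}\label{b8}
\ell_b=1-\frac{b^2}{45}-\frac{2b^3}{945}+O(b^4),\qquad b\downarrow0.
\end{equation}
Furthermore
\begin{equation}\label{b9}
\int_0^1X\,d\xi=0,\qquad\int_0^1X^2\,d\xi=\frac1{45},\qquad\int_0^1X^3\,d\xi=-\frac2{945}.
\end{equation}
By \eqref{b8} we have that $\ell_b(1+bX)=1+bX-b^2/45+O(b^3)$. By Taylor's formula and \eqref{b9}, the right-hand side of \eqref{b2} equals
\begin{equation*}
\Psi(1)+\frac{\Psi''(1)-2\Psi'(1)}{90}\,b^2+o(b^2).
\end{equation*}
This exceeds $\Psi(1)$ for small $b$, and Theorem \ref{the2} follows from Lemma \ref{lem2}.
\eop

\section{Proof of Theorem \ref{the3}}\label{sec4}

If $\lambda_1(\O_n)\ge1$, then the distribution of $v_{\O_n}$ belongs to $\cH$ by Lemma \ref{lem1}(i). The set $\cH$ is weakly closed, since the integrand in \eqref{a1} is bounded and continuous for $f\in\cT$. This proves one implication.

Conversely, let $\nu\in\cH$. By \eqref{a2} the image of $\nu$ under $s\mapsto\min\{s,n\}$ belongs to $\cH$, and these images converge weakly to $\nu$. By a diagonal argument we may therefore assume that $\nu$ has compact support. Let $S$ be the largest point of the support. If $S=0$, we take Euclidean balls with radii tending to $0$. So let $S>0$. It is enough to treat $m=2$, since taking the product with a flat torus changes neither $\lambda_1$ nor the distribution of the torsion function.

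Choose smooth, strictly positive probability densities $\rho_n$ on $[0,S]$, each constant near $S$, such that $\rho_n\,ds\to\nu$ weakly. Put
\begin{equation*}
\mu_n(s)=\int_s^S\rho_n(r)\,dr,\qquad\mu(s)=\nu((s,\infty)).
\end{equation*}
Then $\mu_n\to\mu$ almost everywhere, and hence in $L^1(0,S)$. On $[0,S)\times(\R/2\pi\Z)$ we consider the metric
\begin{equation*}
g_n=\frac{\rho_n(s)}{\mu_n(s)}\,ds^2+\frac{4\rho_n(s)\mu_n(s)}{\rho_n(S)^2}\,d\theta^2.
\end{equation*}
For $s$ near $S$ it equals $dr^2+r^2d\theta^2$, where $r=2(S-s)^{1/2}$. By adding the point $r=0$ we obtain a smooth metric on a closed disc with boundary $\{s=0\}$. We denote the interior of this disc by $D_n$. (By extending the metric, $D_n$ may be viewed as an open subset of a closed surface.) The area element is a constant multiple of $\rho_n\,ds\,d\theta$, and for functions of $s$ alone,
\begin{equation*}
|Df|^2=\frac{\mu_n}{\rho_n}f'^2,\qquad\Delta f=\frac1{\rho_n}(\mu_nf')'.
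\end{equation*}
The function $s$ is smooth on the closed disc, vanishes on the boundary, and satisfies $\Delta s=-1$. It is therefore the torsion function of $D_n$, and its distribution is $\rho_n\,ds$.

We claim that $\ell_n=\lambda_1(D_n)$ satisfies
\begin{equation}\label{c1}
\liminf_{n\to\infty}\ell_n\ge1.
\end{equation}
The first eigenvalue of $D_n$ is simple, and so its positive eigenfunction is a function $f_n$ of $s$ alone, with $f_n(0)=0$. We normalise it by $f_n(S)=1$. Integrating the eigenvalue equation over a superlevel set of $s$ gives that
\begin{equation*}
\mu_n(s)f_n'(s)=\ell_n\int_s^Sf_n(r)\rho_n(r)\,dr,\qquad0<s<S.
\end{equation*}
This shows first that $f_n$ is increasing, and then that $0\le f_n'\le\ell_n$.

Suppose that a subsequence of $(\ell_n)$ has a finite limit $\ell$. Along a further subsequence $f_n$ converges uniformly to a Lipschitz function $f$ with $f(0)=0$ and $f(S)=1$, and $f_n'\to f'$ weakly in $L^2(0,S)$. We extend $f$ by $1$ to an element of $\cT$. By \eqref{e6}, weak lower semicontinuity, and the uniform bound on $f_n'$,
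\begin{align*}
\int f^2\,d\nu&\le\int_0^S\mu f'^2\le\liminf_{n\to\infty}\int_0^S\mu f_n'^2=\liminf_{n\to\infty}\int_0^S\mu_nf_n'^2\\
&=\lim_{n\to\infty}\ell_n\int_0^S\rho_nf_n^2=\ell\int f^2\,d\nu.
\end{align*}
The last integral is positive, because $f(S)=1$ and $S$ lies in the support of $\nu$. Hence $\ell\ge1$, which proves \eqref{c1}.

Finally put $c_n=\min\{1,\ell_n\}$, and let $\O_n$ be $D_n$ with the metric $c_ng_n$. Then $\lambda_1(\O_n)=\ell_n/c_n\ge1$ and $v_{\O_n}=c_ns$. Since $c_n\to1$, the distributions of $v_{\O_n}$ converge weakly to $\nu$.
\eop

\section{Proofs of Theorems \ref{the4} and \ref{the5}}\label{sec5}

In view of Lemma \ref{lem1} and Theorem \ref{the3}, the task is to maximise $\int\Psi\,d\nu$ over $\cH$ for three choices of $\Psi$. In each case a single function $\phi$ provides both the upper bound and a maximiser. This is shown in Section \ref{sec5.1}. The function $\phi$ for $\Psi(s)=s^p$ is constructed in Section \ref{sec5.2}, and the proofs are completed in Section \ref{sec5.3}.

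\subsection{Extremal distributions}\label{sec5.1}

\begin{lemma}\label{lem3}
Let $0<S\le\infty$. Let $\phi$ be $C^1$ and piecewise $C^2$ on $[0,S)$, with $\phi(0)=0$, $\phi''\ge0$ and $\phi'>\phi$. Put
\begin{equation}\label{d1}
\mu(s)=\exp\bigg(-\int_0^s\frac{\phi''}{\phi'-\phi}\bigg),\quad0\le s<S,\qquad\mu(s)=0,\quad s\ge S.
\end{equation}
If $S=\infty$, assume that $\mu(s)\to0$ as $s\to\infty$. Then the probability measure $\nu_\phi$ defined by $\nu_\phi((s,\infty))=\mu(s)$ belongs to $\cH$, and
\begin{equation}\label{d2}
\int_0^s\mu Y_\phi'=-\mu(s)\phi(s)\big(\phi'(s)-\phi(s)\big),\qquad0<s<S.
\end{equation}
\end{lemma}

{\it Proof.}
By convexity $\phi(s)\ge\phi'(0)s>0$ on $(0,S)$. The function $P=\mu(\phi'-\phi)$ is positive, and $P'=-\mu\phi'$ by \eqref{d1}. For a locally Lipschitz $f$ with $f(0)=0$ it follows that, almost everywhere on $(0,S)$,
\begin{equation}\label{d3}
-\mu Y_f'=\mu(f'^2-2ff')=\mu\Big(f'-\frac{\phi'}\phi f\Big)^2+\Big(\frac{Pf^2}\phi\Big)'.
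\end{equation}
The function $Pf^2/\phi$ is non-negative and tends to $0$ at $0$. Integrating \eqref{d3} gives that $\int_0^s\mu Y_f'\le0$ for all $s<S$. For $f\in\cT$ we conclude that $\int Y_f\,d\nu_\phi=\int_0^S\mu Y_f'\le0$. So $\nu_\phi\in\cH$. The choice $f=\phi$ in \eqref{d3} gives \eqref{d2}.
\eop

\begin{lemma}\label{lem4}
Let $\Psi\in C^2([0,\infty))$, with $\Psi$ and $\Psi''$ non-decreasing. Let $\frac12<a<1$ and $a<S\le\infty$. Suppose that $\phi\in C^1([0,\infty))$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] $\phi(s)=cs$ on $[0,a]$, where $c>0$.
\item[\textup{(b)}] On $[a,S)$ the function $\phi$ is $C^2$, and $\phi''\ge0$, $\phi'>\phi$, $Y_\phi'=\Psi'$.
\item[\textup{(c)}] If $S<\infty$, then $Y_\phi'\ge\Psi'$ on $[S,\infty)$.
\item[\textup{(d)}] With $\mu$ as in \eqref{d1}, $\mu\phi(\phi'-\phi)\to0$ as $s\uparrow S$. If $S=\infty$, then also $\mu\to0$.
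\end{itemize}
Then
\begin{equation}\label{d4}
\max_{\nu\in\cH}\int\Psi\,d\nu=\Psi(a)+\frac{a(1-a)}{2a-1}\Psi'(a).
\end{equation}
\end{lemma}

{\it Proof.}
Denote the right-hand side of \eqref{d4} by $K$. On $[0,a]$ we have that $Y_\phi(s)=c^2(s^2-s)$. So $c^2(2a-1)=\Psi'(a)$ by (b), and therefore $Y_\phi(a)-\Psi(a)=-K$. Differentiating the identity $2\phi\phi'-\phi'^2=\Psi'$ gives that
\begin{equation}\label{d5}
\phi''(\phi'-\phi)=\phi'^2-\tfrac12\Psi''
\end{equation}
on $[a,S)$. At $s=a$ this yields $2c^2\ge\Psi''(a)$. As $\Psi''$ is non-decreasing, $Y_\phi-\Psi$ is convex on $[0,a]$, and its derivative vanishes at $a$. Together with (b) and (c) this shows that
\begin{equation*}
\Psi(s)\le K+Y_\phi(s),\qquad s\ge0,
\end{equation*}
with equality for $a\le s\le S$. In particular $Y_\phi$ is bounded from below, and $\int\Psi\,d\nu\le K$ for all $\nu\in\cH$ by Lemma \ref{lem1}(ii).

The measure $\nu_\phi$ of Lemma \ref{lem3} belongs to $\cH$ and is carried by $\{a\le s\le S\}$. By \eqref{d2} and (d), $\int Y_\phi\,d\nu_\phi=\int_0^S\mu Y_\phi'=0$. Here Fubini's theorem applies because $Y_\phi'\ge0$ on $[a,S)$. Hence $\int\Psi\,d\nu_\phi=K$.
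\eop

\subsection{The stable manifold}\label{sec5.2}

\begin{lemma}\label{lem5}
Let $p>3$ and $q=(p-1)/2$. The branch in $\{z>0\}$ of the stable manifold of \eqref{e7} at $(q,0)$, together with that point, is the graph of a smooth decreasing function $z:(0,q]\to[0,1)$. The function
\begin{equation*}
\phi_p(s)=p^{1/2}s^q\big(1-z(s)^2\big)^{-1/2}
\end{equation*}
satisfies
\begin{equation}\label{d6}
\phi_p'=(1+z)\phi_p,\qquad2\phi_p\phi_p'-\phi_p'^2=ps^{p-1}
\end{equation}
on $(0,q]$, and $\phi_p''>0$ on $(0,q)$. The equation $s(1+z(s))=1$ has exactly one root $a_p$ in $(0,q]$, and $\frac12<a_p<1$.
\end{lemma}

{\it Proof.}
The eigenvalues of the linearisation of \eqref{e7} at $(q,0)$ are the roots of $\kappa^2-\kappa-q^{-1}=0$. The negative root is $-\sigma_q$, where
\begin{equation*}
\sigma_q=\tfrac12\big((1+4/q)^{1/2}-1\big),
\end{equation*}
and $(1,-\sigma_q)$ is a corresponding eigenvector. By the stable manifold theorem, the stable manifold is near $(q,0)$ the graph of a smooth function with
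\begin{equation}\label{d7}
z(s)=\sigma_q(q-s)+O\big((q-s)^2\big).
\end{equation}
This function solves
\begin{equation}\label{d8}
zz'=-(1-z^2)G,\qquad\textup{where}\quad G(s)=\frac qs-1-z(s).
\end{equation}
For $s$ slightly less than $q$ we have that $0<z<1$ and $z'<0$, and hence $G>0$. We continue this solution to the left. It stays below $1$, since the constant $1$ also solves \eqref{d8}. As long as $G>0$ it increases as $s$ decreases, and so stays away from $0$. If $G$ had a largest zero $s_*$ in $(0,q)$, then $z'(s_*)=0$ and $G'(s_*)=-q/s_*^2<0$. This is impossible, as $G>0$ on $(s_*,q)$. So the solution exists and is decreasing on $(0,q]$, with values in $[0,1)$.

By \eqref{d8}, $\phi_p'/\phi_p=q/s-G=1+z$. Hence $2\phi_p\phi_p'-\phi_p'^2=(1-z^2)\phi_p^2=ps^{p-1}$. This proves \eqref{d6}.

Put $W=\phi_p'^2-pq\,s^{p-2}$. Then $W(q)=0$, and differentiating the second identity in \eqref{d6} gives, as in \eqref{d5}, that $W=z\phi_p\phi_p''$. At any point of $(0,q)$ where $W\le0$ we therefore have that $\phi_p''\le0$, and so
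\begin{equation*}
W'=2\phi_p'\phi_p''-pq(p-2)s^{p-3}<0.
\end{equation*}
If there were such a point, then $W$ would be strictly decreasing from there up to $q$, contrary to $W(q)=0$. Hence $W>0$ and $\phi_p''>0$ on $(0,q)$.

It follows that $s\phi_p'-\phi_p=(s(1+z)-1)\phi_p$ is strictly increasing. It is negative at $s=\frac12$ because $z<1$, and positive at $s=1$ because $q>1$ and so $z(1)>0$. This proves the last assertion.
\eop

\subsection{Completion of the proofs}\label{sec5.3}

\noindent{\it Proof of Theorem \ref{the4}.}
We first determine the three maxima over $\cH$.

(i) Put $B=e^{2(t-1)}$, and define $\phi\in\cT$ by
\begin{equation*}
\phi(s)=\begin{cases}
s,&0\le s\le\frac12,\\
\frac12e^{2s-1},&\frac12\le s\le t-\frac12,\\
B(s-t+1),&t-\frac12\le s\le t,\\
B,&s\ge t.
\end{cases}
\end{equation*}
On these four intervals $Y_\phi+\frac14$ equals $(s-\frac12)^2$, $0$, $B^2(s-t+\frac12)^2$ and $B^2/4$ respectively. So \eqref{a1} gives that $\nu([t,\infty))\le B^{-2}=e^{-4(t-1)}$ for all $\nu\in\cH$. Lemma \ref{lem3} applies to $\phi$ with $S=t$. The integrand in \eqref{d1} equals $4$ on the second interval, and $0$ on the first and third. Hence $\nu_\phi(\{t\})=e^{-4(t-1)}$.

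(ii) We apply Lemma \ref{lem4} with $\Psi(s)=e^{\alpha s}$, $a=2/\alpha$, $S=\infty$, and
\begin{equation*}
\phi(s)=2(4-\alpha)^{-1/2}e^{\alpha s/2},\qquad s\ge a.
\end{equation*}
Since $a\phi'(a)=\phi(a)$, this function has a $C^1$ extension satisfying (a). Property (b) is verified by direct substitution. For $s\ge a$ we find that $\mu(s)=e^{-\beta(s-a)}$ with $\beta=\alpha^2/(2\alpha-4)$. As $\alpha<4$, we have that $\beta>\alpha$, and (d) follows. The right-hand side of \eqref{d4} equals $e^2\alpha/(4-\alpha)$.

(iii) We apply Lemma \ref{lem4} with $\Psi(s)=s^p$, $a=a_p$, $S=q$, and
\begin{equation*}
\phi(s)=\begin{cases}
\phi_p'(a_p)s,&0\le s\le a_p,\\
\phi_p(s),&a_p\le s\le q,\\
\phi_p(q)e^{s-q},&s\ge q.
\end{cases}
\end{equation*}
By Lemma \ref{lem5} this function is $C^1$, and satisfies (a) and (b). Property (d) holds since $\phi'(q)=\phi(q)$ and $\mu\le1$. For $s\ge q$ the inequality $(s/q)^q\le e^{s-q}$ gives that
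\begin{equation*}
Y_\phi'(s)=pq^{2q}e^{2(s-q)}\ge ps^{2q}=\Psi'(s),
\end{equation*}
which is (c). The right-hand side of \eqref{d4} equals $K_p$.

The three upper bounds now follow from Lemma \ref{lem1}(i). To prove that they are best possible, let $\nu\in\cH$, and let $(\O_n)$ be given by Theorem \ref{the3}. Then $u_{\O_n}\ge v_{\O_n}$. For any non-negative, non-decreasing, lower semicontinuous $\Psi$, weak convergence gives that
\begin{equation*}
\liminf_{n\to\infty}\frac1{|\O_n|}\int_{\O_n}\Psi(u_{\O_n})\ge\int\Psi\,d\nu.
\end{equation*}
For (ii) and (iii) we take $\nu$ to be the maximiser found above. For (i) we take $\Psi$ to be the indicator function of $(t,\infty)$, and $\nu$ to be the maximiser for a level $t'>t$. We then let $t'\downarrow t$.
\eop

\noindent{\it Proof of Theorem \ref{the5}.}
Put $\delta=p-3$. By Lemma \ref{lem2}, \eqref{b8} and \eqref{b9} we have, uniformly for $3\le p\le4$, that
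\begin{align*}
\fF_{p,m}^p&\ge\ell_b^p\int_0^1(1+bX)^p\,d\xi\\
&=1+\frac{p(p-3)}{90}\,b^2-\frac2{945}\bigg(p+\frac{p(p-1)(p-2)}6\bigg)b^3+O(b^4).
\end{align*}
The right-hand side does not depend on $m$. For $b=21\delta/8$ it equals
\begin{equation*}
1+\frac{\delta b^2}{30}-\frac{8b^3}{945}+O(\delta^4)=1+\frac{49}{640}\delta^3+O(\delta^4).
\end{equation*}
This proves the lower bound.

By Theorem \ref{the4}(iii) it remains to expand $K_p$. The point $(q,0)$ is a hyperbolic saddle of \eqref{e7} for all $q$ in a neighbourhood of $1$, and the local stable manifold of such a point depends smoothly on the parameter. So \eqref{d7} holds uniformly for $q$ and $s$ near $1$. We have that $q=1+\delta/2$, and $\sigma_q=\sigma_1+O(\delta)$ with $\sigma_1=(\sqrt5-1)/2$. For $s=1-h$ and $0\le h\le\delta$ it follows that
\begin{equation*}
s(1+z(s))-1=\tfrac12\sigma_1\delta-(1-\sigma_1)h+O(\delta^2).
\end{equation*}
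For small $\delta$ this is positive at $h=0$ and negative at $h=\delta$, since $\sigma_1<\frac23$. So $0<1-a_p<\delta$, and $\zeta=a_p^{-1}-1$ satisfies
\begin{equation}\label{d9}
\zeta=\frac{\sigma_1}{2(1-\sigma_1)}\,\delta+O(\delta^2)=\frac{\sqrt5+1}4\,\delta+O(\delta^2).
\end{equation}
In terms of $\zeta$, formula \eqref{e8} reads $K_p=(1+(p-1)\zeta)(1-\zeta)^{-1}(1+\zeta)^{-p}$. Hence, by \eqref{d9},
\begin{equation*}
\log K_p=-\frac{p(p-3)}2\,\zeta^2+\frac{p(p-1)(p-2)}3\,\zeta^3+O(\zeta^4)=\frac{\sqrt5-1}{16}\,\delta^3+O(\delta^4).
\end{equation*}
This completes the proof.
\eop

We close with two remarks on the scope of the upper bounds.

First, restricting Theorem \ref{the4}(i), (ii) to Euclidean sets gains at most a constant factor, if the bounds are to be independent of $m$. For the unit ball $B_m\subset\R^m$ we have that $v_{B_m}(x)=(1-|x|^2)/(2m)$, and $\lambda_1(B_m)\ge(m-2)^2/4$ by Hardy's inequality. As $m\to\infty$, the distribution of $m(1-|x|^2)/2$ on $B_m$ converges to the exponential distribution with mean $1$. Therefore
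\begin{equation*}
\liminf_{m\to\infty}\frac{|\{u_{B_m}\ge t\}|}{|B_m|}\ge e^{-4t},\qquad
\liminf_{m\to\infty}\frac1{|B_m|}\int_{B_m}e^{\alpha u_{B_m}}\ge\frac4{4-\alpha}.
\end{equation*}
These lower bounds are within factors $e^4$ and $e^2$ of the constants in \eqref{e9} and \eqref{e10}.

Secondly, P\'olya's inequality has analogues for general symmetric Markov processes (see for example \cite{HW}), and so have our upper bounds. Let $(e^{-t\mathcal A})_{t\ge0}$ be a strongly continuous symmetric semigroup on $L^2$ of a finite measure space, given by sub-Markov kernels $P_t(x,dy)$. Suppose that $\mathcal A\ge\lambda>0$, and put $u=\lambda\mathcal A^{-1}1$. The quadratic form of $\mathcal A$ is given by
\begin{equation*}
\mathcal E(g,h)=\lim_{t\downarrow0}\frac1t\bigg(\frac12\iint\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)P_t(x,dy)\,dx+\int(1-P_t1)gh\,dx\bigg).
\end{equation*}
For $f\in\cT$ the functions $f(u)$ and $H_f(u)$ lie in the form domain. By the Cauchy--Schwarz inequality, $(f(s)-f(r))^2\le(s-r)(H_f(s)-H_f(r))$ for all $r,s\ge0$. As in the usual proof of the Stroock--Varopoulos inequality, this gives that
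\begin{equation*}
\lambda\int f(u)^2\le\mathcal E\big(f(u),f(u)\big)\le\mathcal E\big(u,H_f(u)\big)=\lambda\int H_f(u).
\end{equation*}
So the distribution of $u$ belongs to $\cH$. Hence the upper bounds in Theorems \ref{the1} and \ref{the4} hold for $u$, with $\le$ in place of $<$ in \eqref{e5}. This covers the fractional Dirichlet Laplacian, Schr\"odinger operators with non-negative potentials, and mean hitting times of finite reversible Markov chains.

\end{document}
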